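# Optimal reduction without closedness or properness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega and Ratiu reduced symplectic manifolds by their optimal momentum map under two hypotheses: the action is proper, and the level set satisfies a closedness condition. Ortega extended this to Poisson manifolds and replaced closedness by properness of the isotropy action on the level set. We give a necessary and sufficient condition, checked at one point, for optimal reduction by an arbitrary canonical Lie group action. For proper actions reduction always holds, and Ortega's extra hypothesis is automatic, contrary to what is stated in the literature. For non-proper actions with embedded orbits, reduction holds on a dense open set but can fail elsewhere. We then prove a reduction theorem for arbitrary groups and all momentum values, using complete or analytic invariant Hamiltonians. For proper actions we also obtain reduction by stages and a Dirac reduction theorem with no auxiliary hypotheses.

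## 1. Introduction

### 1.1 Setting

Manifolds are finite dimensional, second countable and, unless stated otherwise, Hausdorff. Our sign convention is $dh(X_f)=\{h,f\}$.

Let a Lie group $G$ act canonically on a Poisson manifold $M$, that is, by Poisson diffeomorphisms. Let $\mathcal I$ be the set of smooth invariant functions defined on invariant open subsets of $M$. The distribution
$$E_x=\{X_f(x): f\in\mathcal I \text{ defined at } x\}$$
is integrable [OR, Proposition 3.3]. The *optimal momentum map* $\mathcal J$ is the projection of $M$ onto its leaf space.

Fix a value $\rho$. Put $L=\mathcal J^{-1}(\rho)$ and $G_\rho=\{g\in G: gL=L\}$. As in [O1], $L$ carries its leaf structure and $G_\rho$ its structure of initial Lie subgroup. The leaf $L$ lies in one symplectic leaf of $M$. Pulling back the symplectic form gives a closed two-form $\omega_L$ with
$$\omega_L(X_f,v)=df(v)\qquad (f\in\mathcal I,\ v\in TL). \tag{1}$$

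We say that **reduction holds at $\rho$** if $M_\rho=L/G_\rho$ has

- a manifold structure, possibly non-Hausdorff, for which $\pi_\rho:L\to M_\rho$ is a submersion, and
- a symplectic form $\omega_\rho$ with $\pi_\rho^*\omega_\rho=\omega_L$.

Both structures are then unique.

### 1.2 Previous results

Ortega and Ratiu [OR, Theorem 4.7] proved that reduction holds, with $M_\rho$ Hausdorff, if $M$ is symplectic, the action is proper, and $L$ is closed in its isotropy type manifold.

The strongest version for Poisson manifolds that I know is due to Ortega [O1, Theorem 3.1]. It has the same conclusion, assuming that $G$ acts properly on $M$ and that

**(P)** $G_\rho$ acts properly on $L$.

It is asserted in [O1, Example 3.5] and [O2, Remark 3.4] that (P) does not follow from properness of the $G$-action.

For proper actions, $M/G$ is stratified by Poisson manifolds [FOR]; see also [Śn]. The symplectic leaves of the strata are identified in [FOR] with optimal reduced spaces, but the reduction theorem is still stated there under (P). Reduction by stages is proved in [O2] under further hypotheses. Jotz and Ratiu [JR] treat proper actions on Dirac manifolds under spanning and integrability hypotheses. They also state that the isotropy action is not proper in general.

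### 1.3 New results

Write $\mathfrak g\cdot m=\{\xi_M(m):\xi\in\mathfrak g\}$. Consider the following condition at a point $m$, where $f,h$ range over the elements of $\mathcal I$ defined at $m$.

**(R)** If $\{f,h\}(m)=0$ for all $h$, then $X_f(m)\in\mathfrak g\cdot m$.

**Theorem 1.** *Let any Lie group $G$ act canonically on a Poisson manifold $M$, and let $\rho=\mathcal J(m)$. Reduction holds at $\rho$ if and only if (R) holds at $m$. In that case:*

1. *$\pi_\rho$ is a principal bundle with group $G_\rho/G_m$.*
2. *Each $h\in\mathcal I$ induces a function $h_\rho$ on an open subset of $M_\rho$. The field $X_h$ projects to $X_{h_\rho}$, and $\{f,h\}_\rho=\{f_\rho,h_\rho\}$.*
3. *$M_\rho$ is Hausdorff if $M/G$ is Hausdorff.*

A *linear tube* at $m$ is an equivariant diffeomorphism of $G\times_{G_m}B$ onto an open subset of $M$, sending $[e,0]$ to $m$. Here $B$ is an invariant open neighbourhood of $0$ in a $G_m$-module $V$.

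**Theorem 2.** *In the setting of Theorem 1:*

*(a) If the action is proper, then for every $\rho$ hypothesis (P) holds, reduction holds, and $M_\rho$ is Hausdorff.*

*(b) Reduction holds at $\mathcal J(m)$ if there is a linear tube at $m$ with $V$ completely reducible. The group $G_m$ need not be compact.*

*(c) If all orbits are embedded, as they are for real algebraic actions, then reduction holds at $\mathcal J(m)$ for all $m$ in a dense open subset of $M$.*

The exceptional set in (c) can be nonempty, and choosing a different quotient of $L$ does not help.

**Theorem 3.** *There is a Hamiltonian $\mathbb R$-action on a symplectic six-manifold, with all orbits compact, that has a compact level set $L$ of $\mathcal J$ with the following property. No submersion $\pi$ from $L$ to a symplectic manifold $(S,\omega_S)$, Hausdorff or not, satisfies $\pi^*\omega_S=\omega_L$.*

A theorem valid for all actions and all values must therefore change the level sets. The next theorem does so by changing the class of Hamiltonians.

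**Theorem 4.** *Let $G$ be any group of Poisson diffeomorphisms of $M$. Let $\mathcal A$ be either*

*(a) the set of all $f\in C^\infty(M)^G$ with $X_f$ complete, or*

*(b) any Lie algebra of invariant real analytic functions on $M$, when $M$ and its bracket are real analytic.*

*Let $L$ be any orbit of the family of flows of the $X_f$, $f\in\mathcal A$, and let $\omega_L$ be the form induced from the symplectic leaf containing it. For $x,y\in L$, write $x\sim y$ if $f(x)=f(y)$ for all $f\in\mathcal A$.*

*Then $S=L/{\sim}$ is a Hausdorff symplectic manifold, and $\pi:L\to S$ is a submersion with $\pi^*\omega_S=\omega_L$. Each $X_f$, $f\in\mathcal A$, projects to the Hamiltonian field of the induced function.*

*In case (a), $\pi$ is a locally trivial fibre bundle. If moreover $G$ is a Lie group acting properly, these orbits are the level sets of $\mathcal J$, and $S=M_\rho$.*

On a compact manifold, case (a) includes every globally defined invariant Hamiltonian.

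Section 7 proves reduction by stages (Theorem 5) and Dirac reduction (Theorem 6) for all proper actions.

## 2. Stabilizers of leaves

We use the following standard facts [St, Su1]. Suppose a family of local vector fields, with domains covering $M$, spans a distribution $E$ that is invariant under their flows. Then the orbits of the family are the maximal connected integral manifolds of $E$, called leaves. We call such an $E$ *integrable*.

Leaves are second countable. They are also *initial*: a smooth map into $M$ with values in a leaf is smooth as a map into that leaf. Near a point where $\dim E=k$, there are coordinates such that $\partial_1,\dots,\partial_k$ lie in $E$ and each slice $\{x_{k+1},\dots,x_n\text{ constant}\}$ lies in one leaf.

Every subgroup $A$ of a Lie group has a unique structure of initial Lie subgroup. Its Lie algebra is $\{\xi:\exp(\mathbb R\xi)\subset A\}$ [Bo, Ch. III, §4.5]. A priori it may have uncountably many components.

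In this section $G$ acts smoothly on a manifold $M$, and $E$ is **any** $G$-invariant integrable distribution. Thus $G$ permutes the leaves. Let $L$ be a leaf, and let $G_L$ be its stabilizer, with Lie algebra $\mathfrak g_L$. The action of $G_L$ on $L$ is smooth because $L$ is initial.

**Lemma 2.1.** *Let $x\in L$.*

*(a) An element $g$ lies in $G_L$ if and only if $gx\in L$. An element $\xi$ lies in $\mathfrak g_L$ if and only if $\xi_M(x)\in E_x$.*

*(b) Let $g_n\in G_L$. Suppose that $x_n\to x$ and $g_nx_n\to y$ in $L$, and that $g_n\to g$ in $G$. Then $g\in G_L$ and $g_n\to g$ in $G_L$.*

*(c) $G_L$ is second countable.*

*Proof.* (a) The first statement holds because $G$ permutes the leaves.

Put $c(t)=\exp(t\xi)x$. If $\xi\in\mathfrak g_L$, then $c$ is a smooth curve in $L$, so $\xi_M(x)\in E_x$.

Conversely, suppose $\xi_M(x)\in E_x$. By invariance, $c'(t)\in E_{c(t)}$ for all $t$, and $k=\dim E_{c(t)}$ is constant. In coordinates as above around $c(t_0)$, this forces $E_{c(t)}=\operatorname{span}(\partial_1,\dots,\partial_k)$ for $t$ near $t_0$. So $c$ stays locally in a slice, and hence stays in $L$ for all time. By the first statement, $\exp(\mathbb R\xi)\subset G_L$.

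(b) We have $gx=y$, so $g\in G_L$. Replacing $g_n$ by $g^{-1}g_n$, we may assume $g=e$ and $y=x$.

Choose a vector space complement $\mathfrak q$ to $\mathfrak g_L$ in $\mathfrak g$. For large $n$ we can write
$$g_n=\exp(a_n)\exp(b_n),\qquad a_n\in\mathfrak q,\quad b_n\in\mathfrak g_L,\quad a_n,b_n\to0.$$
Consider the map
$$\Theta:\mathfrak q\times L\to M,\qquad \Theta(a,z)=\exp(a)z .$$
Its derivative at $(0,x)$ is $(a,v)\mapsto a_M(x)+v$, which is injective by (a). So $\Theta$ is injective near $(0,x)$. Now
$$\Theta\big(a_n,\exp(b_n)x_n\big)=\Theta(0,g_nx_n),$$
and both arguments tend to $(0,x)$ in $\mathfrak q\times L$. Hence $a_n=0$ for large $n$, and $g_n=\exp(b_n)\to e$ in $G_L$.

(c) By (b), the map $g\mapsto(g,gx)$ is a topological embedding of $G_L$ in $G\times L$. ∎

**Proposition 2.2.** *If $G$ acts properly on $M$, then $G_L$ acts properly on $L$.*

*Proof.* Suppose $x_n$ and $g_nx_n$ converge in $L$, with $g_n\in G_L$. Both sequences converge in $M$, so a subsequence of $g_n$ converges in $G$. By Lemma 2.1(b), it converges in $G_L$. ∎

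**Remark 2.3.** The counterexample to (P) proposed in [O1, Example 3.5] is the diagonal action of $\mathbb T^2$ on $\mathbb T^2\times\mathbb T^2$, with form $d\theta_1\wedge d\theta_2+\sqrt2\,d\psi_1\wedge d\psi_2$.

The leaf through the identity is $\mathbb R^2$, immersed by $w\mapsto(\sqrt2\,w,-w)$ modulo $2\pi$. Its stabilizer is dense in $\mathbb T^2$. But the stabilizer acts on $\mathbb R^2$ as the translation lattice $2\pi(1+\sqrt2)^{-1}\mathbb Z^2$, so it acts properly. The sequence of translates used in [O1] converges in $M$ but not in the leaf.

## 3. Proof of Theorem 1

Let $K_x=\ker\omega_L(x)$ for $x\in L$. By (1) and Lemma 2.1(a),
$$K_x=\{v\in E_x: df(v)=0\text{ for all }f\in\mathcal I\}\ \supset\ E_x\cap\mathfrak g\cdot x=\mathfrak g_\rho\cdot x. \tag{2}$$
Condition (R) at $x$ says that $K_x\subset\mathfrak g\cdot x$. It is therefore equivalent to $K_x=\mathfrak g_\rho\cdot x$.

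For $f\in\mathcal I$, the time-$t$ flow of $X_f$ is an equivariant Poisson diffeomorphism between invariant open sets. It preserves $\mathcal I$, isotropy groups, and condition (R). Any two points of $L$ are joined by finitely many such flows. So (R) holds at $m$ if and only if it holds on all of $L$, and every point of $L$ has the same isotropy group $H=G_m$.

In particular, $H$ is a closed normal subgroup of $G_\rho$, and $\Gamma=G_\rho/H$ acts freely on $L$.

**Necessity.** Suppose reduction holds. Since $\omega_\rho$ is nondegenerate, $K=\ker T\pi_\rho$. Thus the fibre $G_\rho m$ is an embedded submanifold of $L$ with tangent space $K_m$ at $m$.

The orbit map from $G_\rho$ onto this fibre has constant rank, and its domain is second countable by Lemma 2.1(c). By Sard's theorem it is a submersion. Hence $K_m=\mathfrak g_\rho\cdot m$.

**Sufficiency.** Suppose (R) holds. Then $K$ is the subbundle tangent to the $\Gamma$-orbits.

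Fix $x\in L$. Choose $f_1,\dots,f_{2k}\in\mathcal I$, with a common invariant domain $U\ni x$, such that the $X_{f_i}(x)$ project to a basis of $E_x/K_x$. Put $F=(f_1,\dots,f_{2k})$. By (1), $dF$ induces an isomorphism $E_x/K_x\to\mathbb R^{2k}$.

We can therefore choose a small disc $\Sigma\subset L\cap U$ through $x$, everywhere complementary to $K$ in $TL$, on which $F$ is injective. Define
$$\Psi:\Gamma\times\Sigma\to L,\qquad \Psi(\gamma,s)=\gamma s .$$
This is a local diffeomorphism, by complementarity and equivariance.

It is also injective. If $\gamma s=\gamma's'$, then $F(s)=F(s')$ because $F$ is invariant. So $s=s'$, and freeness gives $\gamma=\gamma'$. Thus $\Psi$ is an equivariant diffeomorphism onto an open subset of $L$.

It follows that $\pi_\rho$ maps $\Sigma$ homeomorphically onto an open subset of $M_\rho$. For a second such disc $\Sigma'$, the transition map is the restriction of $\mathrm{pr}_2\circ\Psi'^{-1}$ to $\Sigma\cap\Gamma\Sigma'$, which is smooth. These charts make $M_\rho$ a manifold, and the maps $\Psi$ make $\pi_\rho$ a principal $\Gamma$-bundle.

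The form $\omega_L$ is $\Gamma$-invariant by (1), since $f$ and $X_f$ are invariant. It is closed, and its kernel is exactly the vertical bundle. So it descends to a symplectic form $\omega_\rho$.

Statement 2 follows from (1). Finally, the natural map $M_\rho\to M/G$ is continuous, and it is injective by Lemma 2.1(a). This proves statement 3. ∎

**Example 3.1.** Non-Hausdorff reduced spaces do occur. Let $\mathbb Z$ act on $\mathbb R^2\setminus\{0\}$, with form $dx\wedge dy$, through $(x,y)\mapsto(2x,y/2)$.

The action is free and proper on each of $\{x\ne0\}$ and $\{y\neq0\}$. So $E=TM$, (R) holds, and $M_\rho=M/\mathbb Z$. The points $(1,2^{-n})$ and $(2^{-n},1)$ lie in the same orbit. Hence the orbits of $(1,0)$ and $(0,1)$ cannot be separated.

## 4. Proof of Theorem 2

**(b)** For compact isotropy, this is essentially the nondegeneracy argument of [O1]. Put $H=G_m$. The tube identifies $T_mM/\mathfrak g\cdot m$ with $V$ as an $H$-module. Every $H$-invariant linear form $\lambda$ on $V$ defines an element of $\mathcal I$ by
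$$f_\lambda([g,b])=\lambda(b). \tag{3}$$
The differential of $f_\lambda$ at $m$ induces $\lambda$ on $V$.

Let $v\in K_m$. It is the value of an invariant vector field, so its class $w\in V$ is fixed by $H$. If $w\neq0$, complete reducibility gives an invariant $\lambda$ with $\lambda(w)\ne0$. Then $df_\lambda(v)\neq0$, contradicting (2). Hence $v\in\mathfrak g\cdot m$, and Theorem 1 applies.

**(a)** A proper action has compact isotropy groups, a linear tube at every point, and a Hausdorff orbit space [Pa]. Apply (b), Theorem 1 and Proposition 2.2.

**(c)** Let $W\subset M$ be open and nonempty. We find an open set that meets $W$ and on which (R) holds.

Shrink $W$ so that the orbit dimension is constant on it. Choose a small disc $\Sigma\subset W$ with $T_s\Sigma\oplus\mathfrak g\cdot s=T_sM$ for all $s\in\Sigma$. The action map $a:G\times\Sigma\to M$ is a submersion, hence open. Since orbits are embedded, each $s\in\Sigma$ is isolated in $\Sigma\cap Gs$.

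Fix a metric $d$ on $\Sigma$. Then $\Sigma$ is the union of the sets
$$\Sigma_n=\{s\in\Sigma: d(s,s')\ge1/n\text{ for all }s'\in(\Sigma\cap Gs)\setminus\{s\}\}.$$

Each $\Sigma_n$ is closed. Indeed, suppose $s'=gs\in\Sigma$ and $0<d(s,s')<1/n$. Let $O$ be a small neighbourhood of $s'$ in $\Sigma$. The set $GO$ is open and contains $s$. So the orbit of every point of $\Sigma$ near $s$ meets $O$, and such a point is not in $\Sigma_n$.

By Baire's theorem, some $\Sigma_n$ contains a nonempty open subset $B$ of $\Sigma$, which we take of diameter less than $1/n$. Each orbit meets $B$ at most once. Hence $r(gb)=b$ defines an invariant map $r:GB\to B$. It is smooth, because its composite with the surjective submersion $a:G\times B\to GB$ is smooth.

The coordinates of $r$ belong to $\mathcal I$, and $\ker T_xr=\mathfrak g\cdot x$ for $x\in GB$. By (2), (R) holds on the open set $GB$, which meets $W$. ∎

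**Corollary 4.1.** *Let $G\subset GL(n,\mathbb R)$ be a real algebraic group stable under transposition. Let $M\subset\mathbb R^n$ be an invariant embedded submanifold with an invariant Poisson structure. Then reduction holds at $\mathcal J(m)$ whenever $Gm$ is closed in $\mathbb R^n$.*

*Proof.* Condition (R) is $G$-invariant, so we may take $m$ of minimal norm in its orbit. Then $m$ is a zero of the gradient map of [HSS]. At such a point $T_mM$ is a completely reducible $G_m$-module and a linear tube exists [HSS, §3, Theorem 3.1]. Apply Theorem 2(b). ∎

## 5. Proof of Theorem 3

Let $M=(\mathbb R/\mathbb Z)^3\times(-1,1)\times\mathbb R^2$, with coordinates $(t,s_1,s_2;\,p;\,x,y)$. Choose $a_1,a_2$ such that $1,a_1,a_2$ are rationally independent. Put
$$\alpha_i=ds_i-a_i\,dt,\qquad Z=\partial_t+a_1\partial_{s_1}+a_2\partial_{s_2},$$
$$\omega=dx\wedge dy+dt\wedge dp+\alpha_1\wedge\alpha_2 .$$
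This form is symplectic, and
$$\iota_Z\omega=dp,\qquad \iota_{\partial_{s_1}}\omega=\alpha_2,\qquad \iota_{\partial_{s_2}}\omega=-\alpha_1. \tag{4}$$

**The action.** Let $(r,\theta)$ be polar coordinates in the $(x,y)$-plane and put $j=r^2/2$, so that $dx\wedge dy=dj\wedge d\theta$. On $\{r>0\}$ define
$$I=\frac{j}{1+p\cos\theta}.$$
Near each point of $\{r=0\}$, every derivative of $e^{-1/I}$ is $O(r^{-N}e^{-\delta/r^2})$ for some $N$ and some $\delta>0$. So $e^{-1/I}$ extends by zero to a smooth function on $M$. This is our Hamiltonian.

Its vector field vanishes on $\{r=0\}$. Elsewhere it is a positive multiple of
$$X_I=I_\theta\,\partial_j-I_j\,\partial_\theta+I_p\,Z,$$
where subscripts denote partial derivatives in the variables $(j,\theta,p)$. Since $I_p=-I\,I_j\cos\theta$, we have $X_I(I\sin\theta)=I_p$. Therefore the map
$$c=(t,s_1,s_2)-I\sin\theta\cdot(1,a_1,a_2)\ \in(\mathbb R/\mathbb Z)^3$$
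is conserved. It extends continuously to $M$, with $c=(t,s_1,s_2)$ on $\{r=0\}$.

On $\{r>0\}$ we can use $(c,p,I,\theta)$ as coordinates. In them only $\theta$ moves, with nonzero speed. So the flow is complete, and every orbit is a circle or a point.

**The level set.** Let $P=\{p=0,\ r=0\}$, a three-torus. We claim that $E_z=T_zP$ for every $z\in P$.

Let $O$ be a small ball around $c(z)$. On the invariant open set $c^{-1}(O)$, lift $c$ to an invariant continuous map $(\tau,\sigma_1,\sigma_2)$ into $\mathbb R^3$. The invariant functions $u_i=\sigma_i-a_i\tau$ agree locally with $s_i-a_it$ up to constants. Thus they are smooth, with $du_i=\alpha_i$. The function $p$ is also invariant. By (4), $T_zP\subset E_z$.

Conversely, let $f\in\mathcal I$ be defined at $z$. On $\{p=0,\ r>0\}$, the equation $X_If=0$ reads
$$\partial_\theta f+\tfrac12r^2\cos\theta\; Zf=0 .$$
Fix the torus coordinates at those of $z$. Expand $f=f(z)+f_1+f_2+O(r^3)$, where $f_k$ is a homogeneous polynomial of degree $k$ in $(x,y)$.

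The terms of order $r$ give $\partial_\theta f_1=0$, so $f_1=0$. The terms of order $r^2$ give
$$\partial_\theta f_2+\tfrac12r^2\cos\theta\,(Zf)(z)=0 .$$
Under $\theta\mapsto\theta+\pi$, the first term is unchanged and the second changes sign. Hence $(Zf)(z)=0$.

Thus $df_z$ annihilates $\partial_x$, $\partial_y$ and $Z$. It lies in the span of $dp,\alpha_1,\alpha_2$, and (4) gives $X_f(z)\in T_zP$. This proves the claim.

The torus $P$ is a compact connected integral manifold of $E$, so it is a whole leaf.

**No symplectic quotient exists.** The form $\omega_P=\alpha_1\wedge\alpha_2$ has kernel $\mathbb RZ$. Suppose $\pi:P\to S$ is a submersion with $\pi^*\omega_S=\omega_P$ and $\omega_S$ symplectic. Then $\ker T\pi=\mathbb RZ$.

The fibres of $\pi$ are closed, since points are closed even in a non-Hausdorff manifold. Each nonempty fibre contains an orbit of $Z$, and these orbits are dense. So $\pi$ is constant, contradicting $\omega_P\ne0$. ∎

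## 6. Proof of Theorem 4

The relation $\sim$ is the indistinguishability relation of nonlinear realization theory. The idea that a transitive family of compatible flows makes such a quotient smooth is due to Sussmann [Su2, Su3]; see [vdS] for Hamiltonian control systems. We give a direct proof in our setting. Write $\phi^f_t$ for the flow of $X_f$.

**Step 1: three properties of $\mathcal A$.**

- **(A1)** The distribution spanned by the $X_f$, $f\in\mathcal A$, is integrable, and $L$ is a leaf.
- **(A2)** If $x\sim y$ and $h\in\mathcal A$, then $\phi^h_tx\sim\phi^h_ty$ whenever both are defined.
- **(A3)** If $x\sim y$, then $\{f,h\}(x)=\{f,h\}(y)$ for all $f,h\in\mathcal A$.

In case (a), let $f,h\in\mathcal A$. The function $f\circ\phi^h_t$ is invariant, and its Hamiltonian field $(\phi^h_t)^*X_f$ is complete. So $f\circ\phi_t^h\in\mathcal A$, which gives (A1) and (A2).

In case (b), (A1) is Nagano's theorem that a Lie algebra of analytic vector fields spans an integrable distribution [Na]. For (A2), the function $t\mapsto f(\phi^h_tx)-f(\phi^h_ty)$ is analytic on an interval containing $0$. Each of its derivatives at $0$ is the difference of the values at $x$ and $y$ of an iterated bracket in $\mathcal A$. So it vanishes identically.

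In both cases (A3) follows by differentiating (A2).

Formula (1) holds for $f\in\mathcal A$, so $K=\ker\omega_L$ is the common kernel of the $d(f|_L)$. The flows preserve $\omega_L$ and join any two points of $L$. Hence $\omega_L$ has constant rank, say $2k$.

**Step 2: the relation near a point.** Given $x\in L$, choose $f_1,\dots,f_{2k}\in\mathcal A$ such that the matrix $(\{f_i,f_j\}(x))$ is invertible. Put $F=(f_1,\dots,f_{2k})|_L$. Wherever this matrix is invertible, $F$ is a submersion with $\ker TF=K$.

Choose such a neighbourhood $W$ of $x$ in $L$ on which the fibres of $F$ are connected. Every $f\in\mathcal A$ is constant on these fibres, so $f|_W$ is a smooth function of $F$. In particular,
$$z\sim z'\iff F(z)=F(z')\qquad(z,z'\in W). \tag{5}$$

**Step 3: $\pi$ is open.** Let $O\subset L$ be open, let $x\in O$, and let $y\sim x$. By (A3), the map $F$ chosen at $x$ also satisfies (5) on a neighbourhood $W'$ of $y$. Put
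$$\gamma_t=\phi^{f_1}_{t_1}\circ\dots\circ\phi^{f_{2k}}_{t_{2k}} .$$
For $t$ in a small ball, $\gamma_tx\in O$, $\gamma_ty\in W'$, and $\gamma_tx\sim\gamma_ty$.

The map $t\mapsto F(\gamma_ty)$ has invertible Jacobian $(\{f_i,f_j\}(y))$ at $0$. So every $z$ near $y$ satisfies $F(z)=F(\gamma_ty)$ for some $t$ in that ball. By (5), $z\sim\gamma_ty\sim\gamma_tx\in O$. Thus the saturation of $O$ is open.

**Step 4: the manifold.** By Steps 2 and 3, each $F$ induces a homeomorphism from the open set $\pi(W)$ onto the open set $F(W)\subset\mathbb R^{2k}$. The components of any other such chart belong to $\mathcal A$, so on $W$ they are smooth functions of $F$. The transition maps are therefore smooth, and $\pi$ is a submersion with $\ker T\pi=K$.

The space $S$ is second countable because $\pi$ is open. It is Hausdorff because the continuous functions induced by $\mathcal A$ separate its points.

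**Step 5: the form.** For each $x\in L$, the form $\omega_L(x)$ induces a nondegenerate form on $T_{\pi(x)}S$.

The vectors $T\pi(X_h(x))$, $h\in\mathcal A$, span this tangent space. Their components in a chart are the numbers $\{f_i,h\}(x)$, and their pairings are the numbers $\{h,h'\}(x)$. By (A3), both depend only on $\pi(x)$.

We obtain a well-defined nondegenerate form $\omega_S$ with $\pi^*\omega_S=\omega_L$. It is smooth and closed because $\pi$ is a surjective submersion. The statement on Hamiltonian fields follows from (1).

**Step 6: local triviality in case (a).** Here each $\gamma_t$ is a diffeomorphism of $L$ that maps classes onto classes. The map $t\mapsto\pi(\gamma_tx)$ identifies a small ball $B$ with a neighbourhood of $\pi(x)$.

Let $C$ be the class of $x$. Then $(t,z)\mapsto\gamma_tz$ maps $B\times C$ bijectively onto the preimage of this neighbourhood. Its inverse is the smooth map $w\mapsto(t,\gamma_t^{-1}w)$, where $t\in B$ corresponds to $\pi(w)$.

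**Step 7: proper actions in case (a).** An invariant vector field supported in $GC'$, with $C'$ compact, has a uniform existence time and is therefore complete.

Let $U$ be an invariant open neighbourhood of a point $x$. Using a linear tube, choose an invariant function $\chi$ equal to $1$ near $x$, with support of this form contained in $U$. For $f\in C^\infty(U)^G$, the function $\chi f$, extended by zero, belongs to $\mathcal A$. So $\mathcal A$ and $\mathcal I$ define the same distribution and the same leaves.

Since $M/G$ is Hausdorff, the functions $\chi$ separate orbits. By Lemma 2.1(a), the classes of $\sim$ are the $G_\rho$-orbits. Thus $S=M_\rho$. ∎

## 7. Reduction by stages and Dirac reduction

### 7.1 Stages

Let $G$ act properly and canonically on a Poisson manifold $M$, and let $N$ be a closed normal subgroup. We label $\mathcal I$, $E$ and $\mathcal J$ by the group that defines them.

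Fix $m\in M$. Put $\rho=\mathcal J_G(m)$ and $\nu=\mathcal J_N(m)$, with level sets $L_G$ and $L_N$. Let $G_\nu$ be the stabilizer of $L_N$ in $G$. Put $N_\nu=N\cap G_\nu$ and $M_\nu=L_N/N_\nu$.

**Theorem 5.** *The Lie group $Q=G_\nu/N_\nu$ acts properly and symplectically on $M_\nu$. Let $\sigma=\mathcal J_Q(\pi_\nu(m))$. Then $\pi_\nu$ maps $L_G$ onto $\mathcal J_Q^{-1}(\sigma)$ and induces a symplectomorphism*
$$M_\rho\;\cong\;(M_\nu)_\sigma .$$

*Proof.* Since $N$ is normal, $G$ preserves $\mathcal I_N$ and $E^N$. So $G_\nu$ preserves $\omega_{L_N}$, and it acts properly on $L_N$ by Proposition 2.2.

The subgroup $N_\nu$ is closed and normal in $G_\nu$. Its Lie structure as a closed subgroup agrees with its initial structure, since both have the same Lie algebra. Thus $Q$ acts smoothly and symplectically on $M_\nu$, which is a manifold by Theorem 2(a).

Suppose $\bar x_n$ and $q_n\bar x_n$ converge in $M_\nu$. Use local sections to lift them to convergent sequences $x_n,y_n$ in $L_N$. Choose representatives $g_n$ of $q_n$ with $g_nx_n=y_n$. A subsequence of $g_n$ converges in $G_\nu$. So $Q$ acts properly, and Theorem 2(a) applies to it.

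We claim that
$$T\pi_\nu(E^G_x)=E^Q_{\pi_\nu(x)}\qquad(x\in L_N). \tag{6}$$
Each $f\in\mathcal I_G$ induces $f_\nu\in\mathcal I_Q$, and $X_f$ projects to $X_{f_\nu}$. This gives one inclusion.

For the other, let $h\in\mathcal I_Q$ and put $\beta=d(h\circ\pi_\nu)_x\in T_x^*L_N$. By Lemma 2.1(a), we have $G_x\subset G_\nu$ and $\mathfrak g\cdot x\cap T_xL_N=\mathfrak g_\nu\cdot x$. So $\beta$ is $G_x$-invariant and vanishes on this intersection.

Extend $\beta$ to a covector on $T_xM$ that vanishes on $\mathfrak g\cdot x$, and average it over the compact group $G_x$. The average still extends $\beta$ and vanishes on $\mathfrak g\cdot x$. By (3), it equals $df_x$ for some $f\in\mathcal I_G$. Then $df_\nu=dh$ at $\pi_\nu(x)$, which proves (6).

Since $\mathcal I_G\subset\mathcal I_N$, the leaf $L_N$ is a union of $E^G$-leaves. The map $\pi_\nu$ sends each of them into one $E^Q$-leaf. By (6) it does so submersively, so the image is open in that leaf.

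Two such images that meet are equal, because $N_\nu$ permutes the $E^G$-leaves. The images cover $M_\nu$, and leaves are connected. Hence each image is a whole $E^Q$-leaf.

Therefore $\pi_\sigma\circ\pi_\nu:L_G\to(M_\nu)_\sigma$ is a surjective submersion. By Lemma 2.1(a) for $Q$, two points $x,y\in L_G$ have the same image exactly when $y\in G_\nu x$. By the same lemma for $G$,
$$y\in G_\nu x\iff y\in Gx\iff y\in G_\rho x.$$
So this submersion has the same fibres as $\pi_\rho$, and it induces a diffeomorphism $M_\rho\to(M_\nu)_\sigma$. Both symplectic forms pull back to $\omega_{L_G}$, so the diffeomorphism is symplectic. ∎

### 7.2 Dirac manifolds

A Dirac structure is a Lagrangian subbundle $D\subset TM\oplus T^*M$ whose sections are closed under the bracket
$$[(X,\alpha),(Y,\beta)]=([X,Y],\ \mathcal L_X\beta-\iota_Yd\alpha).$$
Its projection to $TM$ is integrable. Each leaf of this projection carries a closed two-form $\omega$ with $\omega(X,v)=\alpha(v)$ for $(X,\alpha)\in D$ [Co].

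Let $G$ act properly on $M$, preserving $D$. Let $\mathcal S$ be the set of invariant sections $(X,\alpha)$ of $D$, defined on invariant open sets, such that $\alpha$ is *horizontal*: $\iota_{\xi_M}\alpha=0$ for all $\xi\in\mathfrak g$. Let $E^D$ be the distribution spanned by the vector parts of these sections. If $D$ is the graph of a Poisson structure, then $E^D=E$ by (3).

**Theorem 6.** *The distribution $E^D$ is integrable. For every leaf $L$ and every $m\in L$, the map $\pi:L\to L/G_L$ is a principal $G_L/G_m$-bundle over a Hausdorff manifold. The base has a unique closed two-form $\bar\omega$ such that $\pi^*\bar\omega(X,Y)=\alpha(Y)$ for all $(X,\alpha),(Y,\beta)\in\mathcal S$.*

*Proof.* Let $(X,\alpha)\in\mathcal S$ and let $\phi_t$ be the flow of $X$. Since $\alpha$ is invariant and horizontal, so are $d\alpha$ and
$$B_t=\int_0^t\phi_s^*d\alpha\,ds.$$
For a section $\tau=(Y,\beta)$ of $TM\oplus T^*M$, put
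$$\tau_t=\big(\phi_t^*Y,\ \phi_t^*\beta-\iota_{\phi_t^*Y}B_t\big).$$
Using $\mathcal L_XB_t=\phi_t^*d\alpha-d\alpha$, we get $\frac{d}{dt}\tau_t=[(X,\alpha),\tau_t]$.

Thus $\tau\mapsto\tau_t$ is the local flow of vector bundle automorphisms generated by the derivation $[(X,\alpha),\cdot\,]$. This derivation preserves the sections of $D$, so its flow preserves $D$.

If $\tau\in\mathcal S$, then $\tau_t$ is also invariant and has horizontal form part. So $\tau_t\in\mathcal S$. Hence $E^D$ is invariant under the flows of its generators, and it is integrable.

These flows are equivariant, so the isotropy group is constant along $L$. By Proposition 2.2, $G_L/G_m$ acts freely and properly on $L$. This gives the principal bundle.

The leaf $L$ lies in a presymplectic leaf of $D$. It inherits a closed form $\omega_L$ with $\omega_L(X,v)=\alpha(v)$ for $(X,\alpha)\in\mathcal S$. This formula shows that $\omega_L$ is $G_L$-invariant and that $\iota_{\xi_M}\omega_L=0$ for $\xi\in\mathfrak g_L$. So $\omega_L$ descends to the required form. ∎

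The optimal distributions of [JR] are defined differently from $E^D$, and we do not claim that they always agree with it. They are $G$-invariant, however. Whenever they are integrable, Proposition 2.2 shows that the isotropy actions on their leaves are proper too.
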